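# Points of increase for lacunary series, martingales and random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres proved in 1996 that a symmetric random walk of length $n$ has a point of increase with probability of order $1/\log n$, and he conjectured the same order for the sums $\sum_{j\le k}\cos(2^j\theta)$. We prove this conjecture in a sharp form: the probability is asymptotic to $2/\log n$. The constant $2$ is universal. We obtain it for all symmetric random walks, for all centred random walks with finite variance, and for a general class of processes which stay within a bounded distance of a martingale. This class includes lacunary cosine series with integer ratios or with ratios bounded below by a number larger than three, and Birkhoff sums over Gibbs measures under a condition on a single orbit. In all these cases the position of the first point of increase, given that there is one, follows the arcsine law in the limit.

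*Key words:* point of increase, lacunary series, martingale, Wiener–Hopf factorization, Gibbs measure, arcsine law.

## 1. Introduction

A classical theorem of Dvoretzky, Erdős and Kakutani [9] says that Brownian motion has no points of increase. Short proofs were found by Adelman [1] and Burdzy [5], and the same question for Lévy processes was studied by Bertoin [4] and Doney [8], among others. In discrete time points of increase do occur, and the problem is to find how rare they are.

Let us recall the definition and the main known result. An index $k\in\{0,\dots,n\}$ is a *point of increase* of a real sequence $S_0,\dots,S_n$ if
$$S_i\le S_k\le S_j\qquad\text{for all } 0\le i\le k\le j\le n .$$
We denote the smallest such index by $G_n$, and set $G_n=\infty$ if there is none. For a nondegenerate random walk whose steps are symmetric, or are centred with finite variance, Peres [19] proved that
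$$\frac{c}{\log n}\le \mathbb P(G_n\le n)\le \frac{C}{\log n},\qquad n\ge 2, \tag{1}$$
and deduced the theorem on Brownian motion from the upper bound (see also Chapter 5 of [17]).

Estimate (1) leaves two questions open. It does not tell whether $\mathbb P(G_n\le n)\log n$ converges. Also, its proof depends on independence, both to factorize probabilities at a point of increase and to apply Harris' inequality. At the end of [19] Peres asked whether independence can be relaxed. He conjectured that (1) holds for
$$S_k(\theta)=\sum_{j=1}^k\cos(2^j\theta), \tag{2}$$
with $\theta$ uniformly distributed on $[0,2\pi]$. Precise results on the probability of staying positive are now available for Markov walks [12] and for Birkhoff sums [13]. However, a point of increase involves two such constraints, joined at an unspecified time, and as far as we know the conjecture has remained open.

Here we prove the conjecture and find the limit. For the sums (2), for every random walk covered by (1), and for many other processes, we show that
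$$\lim_{n\to\infty}\ \log n\cdot\mathbb P(G_n\le xn)=\frac4\pi\arcsin\sqrt x,\qquad 0<x\le 1. \tag{3}$$
In particular, $\mathbb P(G_n\le n)\sim 2/\log n$. We are not aware of an earlier proof of this relation even for the simple random walk.

The method is as follows. As in Burdzy's argument [5], we search for a point of increase by a sequence of trials. A trial starts near the running maximum and ends when the process falls below the starting level. For a process with unit variance per step, a trial lasts longer than $m$ steps with probability about $V\sqrt{2/(\pi m)}$, and during its first $m$ steps it raises the maximum by about $\frac V2\log m$ on average. The factor $V$ depends on the whole past and is not explicit, but it is the same in both formulas. The growth of the maximum is known from the invariance principle. It determines the number of trials weighted by $V$, and this weighted number is exactly what is needed for (3).

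Section 2 treats symmetric random walks, with no moment assumptions. There the trials form a renewal process and the computation can be done with generating functions. That section also contains a summation lemma which is used again later. In Section 3 we prove (3) for processes close to a martingale, under a second moment condition. Section 4 applies this result to lacunary series and settles the conjecture, and Section 5 applies it to Birkhoff sums. Throughout, $C$ denotes a finite constant whose value may change from line to line.

## 2. A symmetric random walk

In this section $S_0=0$ and the steps $S_k-S_{k-1}$ are independent and identically distributed.

**Theorem 1.** *If $S_1$ has a symmetric distribution and $\mathbb P(S_1=0)<1$, then (3) holds.*

The proof rests on two lemmas. The first one explains where the arcsine function comes from.

**Lemma 2.** *Let $w_k\ge0$ and $W(n)=\sum_{k=0}^n w_k$. Assume that, for some $c,\eta>0$ and some integer $\ell_0\ge2$,*
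$$W(n)\sim \frac{c\sqrt n}{\log n},\qquad\qquad W(n)-W(n-\ell)\le C\,\frac{\sqrt \ell}{\log \ell}\Big(\frac \ell n\Big)^{\eta}\quad\text{for }\ell_0\le \ell\le \frac n2. \tag{4}$$
*Let the numbers $p_{n,k}\ge0$ satisfy $|p_{n,k}\sqrt{n-k+1}-\gamma|\le\delta(n-k)$, where $\delta(m)\to0$ as $m\to\infty$. Then for $0<x\le1$*
$$\lim_{n\to\infty}\ \log n\sum_{k\le xn}w_k\,p_{n,k}=c\gamma\arcsin\sqrt x .$$

*Proof.* Consider the measure which puts mass $w_k n^{-1/2}\log n$ at the point $k/n$. Its distribution function converges to $c\sqrt t$. If $x<1$, then $\sqrt n\,p_{n,k}=(\gamma+o(1))(1-k/n)^{-1/2}$ uniformly in $k\le xn$. Hence the limit equals
$$\int_0^x\frac{c\gamma\,dt}{2\sqrt{t(1-t)}}=c\gamma\arcsin\sqrt x .$$

To include $x=1$ we estimate the terms with $n-k<\varepsilon n$, where $\varepsilon<1/4$. We split them into the group $n-k<\ell_0$ and the groups $\ell/2\le n-k<\ell$, with $\ell=2^i\ell_0\le2\varepsilon n$ and $i\ge1$. By (4), the group with upper limit $\ell$ contributes at most $C(\ell/n)^\eta/\log\ell$. Since
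$$\frac{\log n}{\log \ell}=1+\frac{\log(n/\ell)}{\log\ell}\le C\Big(\frac n\ell\Big)^{\eta/2},$$
the total contribution is at most $C\varepsilon^{\eta/2}/\log n$ for large $n$. It remains to let $\varepsilon\to0$. ∎

Next we define
$$p_n=\mathbb P(S_j\ge0\text{ for all }j\le n),\qquad b_n=\mathbb P(0\le S_j\le S_n\text{ for all }j\le n),$$
and write $\hat p(z)$ and $\hat b(z)$ for the generating functions of these sequences. Let $\kappa^2$ be the expected number of visits to $0$, including the one at time $0$, before the walk first becomes negative. It is finite because $\mathbb P(S_1<0)>0$.

Mori, Majumdar and Schehr [16] found that $b_n=1/(2n)$ for double exponential steps and conjectured this value for continuous symmetric steps. We need only an asymptotic statement, but for all symmetric laws, including those with atoms. The device of varying the width of the strip goes back to Baxter [2].

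**Lemma 3.** *Under the assumptions of Theorem 1 we have $p_n\sim\kappa/\sqrt{\pi n}$, and as $z\uparrow1$*
$$\hat p(z)\sim\frac{\kappa}{\sqrt{1-z}},\qquad \hat b(z)\sim\frac{\kappa^2}{2}\log\frac1{1-z}.$$

*Proof.* Fix $z\in(0,1)$, and for $0\le x\le\infty$ put
$$\begin{aligned}
u(x)&=\sum_{n\ge0}z^n\,\mathbb P(0\le S_j\le x\text{ for }1\le j\le n),\\
v(x)&=\sum_{n\ge0}z^n\,\mathbb P(0< S_j\le x\text{ for }1\le j\le n),\\
g(x)&=\sum_{n\ge0}z^n\,\mathbb P(0\le S_j\le x\text{ for }1\le j\le n,\ S_n=0).
\end{aligned}$$
Splitting a path at its last zero gives $u=gv$. Splitting an arbitrary path at the last time of its maximum, and using time reversal and symmetry, gives the Wiener–Hopf identity $u(\infty)v(\infty)=(1-z)^{-1}$. Thus
$$\hat p(z)^2=u(\infty)^2=\frac{g(\infty)}{1-z}.$$
As $z\uparrow1$ we have $g(\infty)\uparrow\kappa^2$, which proves the formula for $\hat p$. Since $p_n$ is monotone, the formula for $p_n$ follows from Karamata's Tauberian theorem (Section XIII.5 of [10]).

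Now introduce two measures on $[0,\infty)$:
$$\begin{aligned}
\mu(dx)&=\sum_{n\ge0}z^n\,\mathbb P\Big(\min_{j\le n}S_j\ge0,\ \max_{j\le n}S_j\in dx\Big),\\
\beta(dx)&=\sum_{n\ge0}z^n\,\mathbb P(0\le S_j\le S_n\text{ for all }j\le n,\ S_n\in dx).
\end{aligned}$$
Then $\mu([0,x])=u(x)$, and the total mass of $\beta$ is $\hat b(z)$. Split a path counted by $\mu$ at the last time of its maximum $x$. After that time the path, shifted by $-x$, stays in $[-x,0)$. By symmetry this gives $\mu(dx)=v(x)\beta(dx)$, and therefore
$$\hat b(z)=\int_{[0,\infty)}g(x)\,\frac{\mu(dx)}{u(x)}. \tag{5}$$

We have to control the atoms of $\mu$. Let $H$ be the maximum of the walk before it first becomes negative. It is finite almost surely, because $p_n\to0$. A path counted by $\beta(\{x\})$ hits $x$ before becoming negative, never exceeds $x$, and ends at $x$. Splitting it at its first visit to $x$ and using symmetry, we obtain
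$$\frac{\mu(\{x\})}{u(x)}=\frac{\beta(\{x\})}{g(x)}\le\kappa^2\,\mathbb P(H\ge x).$$
Given $\varepsilon\in(0,1)$, take $y$ so large that the right-hand side is at most $\varepsilon$ for $x\ge y$. The jump of $\log u$ at $x$ lies between $\mu(\{x\})/u(x)$ and $\mu(\{x\})/u(x-)$, so
$$(1-\varepsilon)\log\frac{u(\infty)}{u(y)}\le\int_{(y,\infty)}\frac{\mu(dx)}{u(x)}\le\log\frac{u(\infty)}{u(y)} .$$
The exit time from $[0,y]$ has finite mean. Hence $u(y)$, and with it the part of (5) coming from $[0,y]$, stays bounded as $z\uparrow1$. For $x>y$ we have $g(y)\le g(x)\le\kappa^2$, and $\lim_{y\to\infty}\lim_{z\uparrow1}g(y)=\kappa^2$. It follows that $\hat b(z)\sim\kappa^2\log\hat p(z)$, which is the last assertion. ∎

*Proof of Theorem 1.* Call $j$ a record time if $S_j=\max_{l\le j}S_l$. Set $\rho_1=0$ and
$$\tau_i=\min\{j>\rho_i: S_j<S_{\rho_i}\},\qquad \rho_{i+1}=\text{the first record time after }\tau_i .$$
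Every record time belongs to exactly one interval $[\rho_i,\tau_i)$. Every point of increase is a record time. If $\tau_i\le n$, then $[\rho_i,\tau_i)$ contains no point of increase of $S_0,\dots,S_n$, while if $\rho_i\le n<\tau_i$, then $\rho_i$ is one. With $w_k=\sum_i\mathbb P(\rho_i=k)$ we therefore have
$$\mathbb P(G_n=k)=w_k\,p_{n-k},\qquad p_n=\sum_{k=0}^nw_k\,b_{n-k}. \tag{6}$$
In the second identity both sides equal the probability that $n$ is a record time; for the left-hand side this follows by time reversal.

By (6) the generating function of $w_k$ is $\hat p/\hat b$. Lemma 3 and Karamata's theorem give
$$W(n)\sim\frac{4}{\kappa\sqrt\pi}\,\frac{\sqrt n}{\log n},\qquad \sum_{m\le\ell}b_m\sim\frac{\kappa^2}2\log\ell .$$
Identity (6) also shows that for $\ell\le n/2$
$$\big(W(n)-W(n-\ell)\big)\sum_{m\le \ell}b_m\le\sum_{n-\ell<m\le n+\ell}p_m\le\frac{C\ell}{\sqrt n}.$$
Thus (4) holds with $\eta=1/2$. Lemma 2, with $p_{n,k}=p_{n-k}$ and $\gamma=\kappa/\sqrt\pi$, gives (3). ∎

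## 3. A process with dependent increments

Let $(M_k)_{k\ge0}$ be a martingale for a filtration $(\mathcal F_k)$, with $M_0=0$ and increments $d_k=M_k-M_{k-1}$. Let $(S_k)_{k\ge0}$ be a process on the same probability space. It need not be adapted. We use the following conditions, in which the inequalities hold almost surely and for all $k\ge0$.

**(A1)** There is a constant $D$ such that $|S_k-M_k|\le D$.

**(A2)** There is a random variable $Y\ge0$ with $\mathbb EY^2<\infty$ such that $\mathbb P(|d_{k+1}|>x\mid\mathcal F_k)\le\mathbb P(Y>x)$ for all $x\ge0$.

**(A3)** There are $\sigma>0$ and a sequence $\varepsilon_m\to0$ such that
$$\big|m^{-1}\mathbb E[(M_{k+m}-M_k)^2\mid\mathcal F_k]-\sigma^2\big|\le\varepsilon_m,\qquad m\ge1 .$$

**(A4)** For every $K>0$ there are an integer $r\ge1$, a number $c_K>0$ and events $E_k\in\mathcal F_{k+r}$ with $\mathbb P(E_k\mid\mathcal F_k)\ge c_K$, such that on $E_k$ the sequence $S_k,\dots,S_{k+r}$ has a point of increase $j\in[k,k+r]$ with
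$$S_k+K\le S_j\le S_{k+r}-K .$$

Condition (A4) concerns only pieces of the path of bounded length. Some condition of this kind is necessary, as Remark 3 below shows.

**Theorem 4.** *If (A1)–(A3) hold, then for $0<x\le1$*
$$\limsup_{n\to\infty}\ \log n\cdot\mathbb P(G_n\le xn)\le\frac4\pi\arcsin\sqrt x. \tag{7}$$
*If (A4) holds as well, then (3) holds.*

By scaling we may take $\sigma=1$. We write
$$M_n^*=\max_{j\le n}M_j,\qquad Z_n=M_n^*-M_n .$$
Let $\mathcal M$ be the set of laws of martingales which start from $0$ and satisfy (A2) and (A3) in their natural filtration, with $\sigma=1$ and the given $Y$ and $(\varepsilon_m)$. This set is invariant under a change of sign. For a finite stopping time $T$, the conditional law of $(M_{T+j}-M_T)_{j\ge0}$ given $\mathcal F_T$ belongs to $\mathcal M$ almost surely. So every estimate which is uniform over $\mathcal M$ can be applied conditionally at a stopping time.

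The invariance principle is uniform over $\mathcal M$: along any sequence of laws in $\mathcal M$, the process $m^{-1/2}M_{\lfloor mt\rfloor}$ converges weakly to a standard Brownian motion $B$. By McLeish's theorem (Theorem 3.2 in [15]) it is enough to check that, for each $t>0$,
$$m^{-1}\,\mathbb E\max_{j\le mt}d_j^2\to0,\qquad m^{-1}\sum_{j\le mt}d_j^2\to t\quad\text{in probability.}$$
The first expression is at most $\varepsilon^2+t\,\mathbb E[Y^2;Y>\varepsilon\sqrt m]$ for any $\varepsilon>0$. For the second, cut the sum into blocks of a fixed length $L$. By (A3), each block sum has conditional mean within $L\varepsilon_L$ of $L$, given the past. By (A2), the block sums minus their conditional means are martingale differences which are uniformly integrable, uniformly over $\mathcal M$. Truncation shows that their averages tend to $0$ in $L^1$. It remains to let $L\to\infty$.

The next lemma describes a single trial. The way in which the tail of a first passage time is derived from the invariance principle follows Denisov, Sakhanenko and Wachtel [6] (see also [7]).

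**Lemma 5.** *For $h\ge0$ let $\tau(h)=\min\{j:M_j<-h\}$. This time is almost surely finite, and the following statements hold uniformly over $\mathcal M$.*

(i) *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that*
$$\mathbb E[-M_{\tau(h)}-h]\le\varepsilon h+C_\varepsilon\qquad\text{for all }h\ge0 .$$

(ii) *Fix $a\ge1$, and put $\tau=\tau(a)$ and $V=\mathbb E[-M_\tau]$. Then $1\le V\le C$, and as $m\to\infty$*
$$\mathbb P(\tau>m)=(V+o(1))\sqrt{\frac{2}{\pi m}},\qquad \mathbb E M^*_{\tau\wedge m}=(V+o(1))\,\frac{\log m}{2}. \tag{8}$$

*Proof.* Finiteness of $\tau(h)$ follows from the invariance principle. The rest of the proof has three steps: we bound the undershoot, find the probability of reaching a high level, and then deduce (8).

*Step 1.* Write $\tau=\tau(h)$, $X_j=h+M_j$ and $T_y=\min\{j:X_j\ge y\}$. Since $\mathbb P(|B_1|>1/2)>1/2$, the invariance principle gives a constant $L$ such that
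$$\mathbb P\Big(\min_{j\le \lceil Ly^2\rceil}M_j<-2y\Big)\ge\frac12$$
for all $y\ge1$ and all laws in $\mathcal M$. Thus, whenever $j<\tau$ and $X_j<2y$, the time $\tau$ occurs within the next $\lceil Ly^2\rceil$ steps with conditional probability at least $1/2$. Consequently, for every $h$,
$$\mathbb E\,\#\{j<\tau:X_j<2y\}\le Cy^2,\qquad y\ge1. \tag{9}$$

Let $R_n=\mathbb E[-X_\tau;\tau\le n]$, which is finite. Optional stopping gives $\mathbb EX^+_{\tau\wedge n}=h+R_n$, and Doob's inequality gives $\mathbb P(T_y<\tau\wedge n)\le(h+R_n)/y$. Applying (9) at time $T_y$, we find that
$$\mathbb E\,\#\{j<\tau\wedge n: y\le X_j<2y\}\le C(h+R_n)\,y,\qquad y\ge1. \tag{10}$$
Put $\lambda(x)=\mathbb E(Y-x)^+$. By (A2), (9) and (10), for every integer $I\ge1$,
$$R_n\le\mathbb E\sum_{j<\tau\wedge n}\lambda(X_j)\le C\,4^I\lambda(0)+C(h+R_n)\sum_{i\ge I}2^i\lambda(2^i).$$
The function $\lambda$ is nonincreasing and $\int_0^\infty\lambda(x)\,dx=\mathbb EY^2/2$, so the series converges. For large $I$ the coefficient of $h+R_n$ is as small as we wish. Solving for $R_n$ and letting $n\to\infty$ proves (i).

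*Step 2.* From now on $h=a$, $y>a$, and constants may depend on $a$. By (i) we have $a\le V\le C$. Letting $n\to\infty$ in the estimates of Step 1, and summing (10) over dyadic levels, we get
$$\mathbb P(T_y<\tau)\le V/y,\qquad \mathbb E[T_y\wedge\tau]\le Cy. \tag{11}$$
Optional stopping at the integrable time $T_y\wedge\tau$ gives
$$\mathbb E[X_{T_y};T_y<\tau]=V-\mathbb E[-X_\tau;T_y<\tau].$$
In particular the left-hand side is at most $V$. By (i), applied at time $T_y$, the last expectation is at most $\varepsilon V+C_\varepsilon V/y$. Also, the excess $X_{T_y}-y$ is at most the last increment, so (11) gives
$$\mathbb E[X_{T_y}-y;T_y<\tau]\le\varepsilon y\,\mathbb P(T_y<\tau)+\mathbb E[T_y\wedge\tau]\;\mathbb E[Y;Y>\varepsilon y]\le\varepsilon V+o(1).$$
As $\varepsilon$ is arbitrary, we conclude that for $y\to\infty$
$$\mathbb E[X_{T_y}-y;T_y<\tau]=o(1),\qquad\mathbb P(T_y<\tau)=\frac{V+o(1)}{y}. \tag{12}$$

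*Step 3.* Let $H=a+M^*_{\tau\wedge m}$. By (11),
$$0\le\mathbb P(T_y<\tau)-\mathbb P(H\ge y)\le\mathbb P(T_y\wedge\tau>m)\le Cy/m .$$
Doob's $L^2$ inequality after time $T_{\sqrt m}$, together with (12), shows that $\mathbb E(H-\sqrt m)^+\le C$. Hence
$$\mathbb EH=\int_a^{\sqrt m}\mathbb P(T_y<\tau)\,dy+O(1),$$
and (12) gives the second formula in (8).

For the first formula, fix $\varepsilon\in(0,1)$, put $y=\varepsilon\sqrt m$, and let $\psi(s)=\mathbb P(|B_1|\le s)$. If $T_y<\tau$, and $M$ stays at or above $M_{T_y}-y$ for the next $m$ steps, then $\tau>m$. By (12) and the invariance principle,
$$\sqrt m\,\mathbb P(\tau>m)\ge V\psi(\varepsilon)/\varepsilon-o(1).$$
Conversely, if $\tau>m$, then one of the following occurs:

- $T_y\wedge\tau>\sqrt\varepsilon\,m$;
- $T_y<\tau$ and $X_{T_y}>(1+\varepsilon)y$;
- $T_y<\tau$, and $M$ stays at or above $M_{T_y}-(1+\varepsilon)y$ for the next $\lfloor(1-\sqrt\varepsilon)m\rfloor$ steps.

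Estimating these events by (11), (12) and the invariance principle, we obtain
$$\sqrt m\,\mathbb P(\tau>m)\le C\sqrt\varepsilon+\frac V\varepsilon\,\psi\bigg(\frac{\varepsilon(1+\varepsilon)}{\sqrt{1-\sqrt\varepsilon}}\bigg)+o(1).$$
Since $\psi(s)/s\to\sqrt{2/\pi}$ as $s\to0$, the result follows by letting $\varepsilon\to0$. ∎

We also need to know that the maximum rarely grows during a short interval of time. The following bound is similar in spirit to the anti-concentration estimates for martingales in [14]. Let $\chi(x)=\min(1,1/x)$, with $\chi(0)=1$.

**Lemma 6.** *We have $\mathbb EM_n^*\sim\sqrt{2n/\pi}$. Moreover, there is $\eta>0$ such that for all $n,\ell\ge1$*
$$\mathbb E\,\chi\big(Z_n/\sqrt\ell\big)\le C(\ell/n)^\eta,\qquad \mathbb E[M^*_{n+\ell}-M^*_n]\le C\sqrt\ell\,(\ell/n)^\eta. \tag{13}$$

*Proof.* The first assertion follows from the invariance principle, because $M_n^*/\sqrt n$ is bounded in $L^2$.

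We claim that there are integers $R\ge8$ and $\ell_1$ such that, for $\ell\ge\ell_1$, $m=R^2\ell$ and every $k$,
$$\mathbb E\big[\chi(Z_{k+m}/\sqrt\ell)\mid\mathcal F_k\big]\le\tfrac12\,\chi(Z_k/\sqrt m). \tag{14}$$
Put $z=Z_k/\sqrt m$ and $A=1+16\,\mathbb EY^2$. Suppose first that $z\ge A$. We have $Z_{k+m}\ge Z_k/2$ unless $M_{k+m}-M_k>Z_k/2$. By Chebyshev's inequality, the left-hand side of (14) is at most
$$\frac{2}{Rz}+\frac{4\,\mathbb EY^2}{z^2}\le\frac1{2z}.$$
If $z<A$, we use instead $Z_{k+m}\ge\max_{0\le j\le m}M_{k+j}-M_{k+m}$. By the invariance principle, the left-hand side of (14) is at most $\mathbb E\chi(R|B_1|)+o(1)$ as $\ell\to\infty$. This is less than $1/(2A)$ if we choose first $R$ and then $\ell_1$ large enough. The claim is proved.

For $\ell\ge\ell_1$ we apply (14) backwards from time $n$, with $\ell,R^2\ell,R^4\ell,\dots$ in place of $\ell$. This can be done $i$ times as long as $2R^{2i}\ell\le n$, and it gives $\mathbb E\chi(Z_n/\sqrt\ell)\le2^{-i}$. The first bound in (13) follows, with $\eta=\log2/\log R^2$. It extends to $\ell<\ell_1$ by monotonicity.

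Finally, $M^*_{n+\ell}-M_n^*=(\xi-Z_n)^+$, where $\xi=\max_{0\le j\le\ell}(M_{n+j}-M_n)$. We have $(\xi-Z_n)^+\le\min(\xi,\xi^2/Z_n)$ and $\mathbb E[\xi^2\mid\mathcal F_n]\le C\ell$. Therefore
$$\mathbb E[M^*_{n+\ell}-M_n^*\mid\mathcal F_n]\le C\sqrt\ell\,\chi(Z_n/\sqrt\ell),$$
and the second bound follows from the first. ∎

**Definition 1.** A *system of trials* is a sequence of almost surely finite stopping times $0=\tau_0\le\rho_1<\tau_1\le\rho_2<\tau_2\le\cdots$ with the following properties, for some constants $a\ge1$ and $b\ge0$.

**(T1)** $\tau_i=\min\{j>\rho_i:M_j<M_{\rho_i}-a\}$ for $i\ge1$.

**(T2)** $Z_{\rho_i}\le b$ for $i\ge1$.

**(T3)** For every $\varepsilon>0$ there is $C_\varepsilon$ such that for all $i\ge0$
$$\mathbb E[M^*_{\rho_{i+1}}-M^*_{\tau_i}\mid\mathcal F_{\tau_i}]\le\varepsilon Z_{\tau_i}+C_\varepsilon .$$

The next result is the reason for universality: its conclusion does not depend on how the trials are chosen.

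**Proposition 7.** *For every system of trials and $0<x\le1$,*
$$\lim_{n\to\infty}\ \log n\cdot\mathbb P(\rho_i\le xn\text{ and }\tau_i>n\text{ for some }i)=\frac4\pi\arcsin\sqrt x .$$

*Proof.* Define
$$V_i=\mathbb E[M_{\rho_i}-M_{\tau_i}\mid\mathcal F_{\rho_i}],\qquad w_k=\sum_{i\ge1}\mathbb E[V_i;\rho_i=k].$$
By Lemma 5 we have $1\le V_i\le C$. The events $\{\rho_i\le n<\tau_i\}$ are disjoint. By the first formula in (8), the probability in question can be written as $\sum_{k\le xn}w_kp_{n,k}$, with $p_{n,k}$ as in Lemma 2 and $\gamma=\sqrt{2/\pi}$. So it is enough to verify (4) with $c=2\sqrt{2/\pi}$.

Let $H_i(\ell)$ be the maximum of $M_j-M_{\rho_i}$ over the interval $\rho_i\le j\le\tau_i\wedge(\rho_i+\ell)$. The second formula in (8) says that
$$\mathbb E[H_i(\ell)\mid\mathcal F_{\rho_i}]=V_i\big(\tfrac12+o(1)\big)\log\ell,\qquad\ell\to\infty, \tag{15}$$
with an error bound which is deterministic and independent of $i$. By (T2), the running maximum grows by at least $H_i(\ell)-b$ over this interval, and the intervals for different $i$ do not overlap. Summing over the trials which start in $[n_1,n_2]$, we obtain
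$$\big(\tfrac12-o(1)\big)\log\ell\sum_{k=n_1}^{n_2}w_k\le\mathbb E[M^*_{n_2+\ell}-M^*_{n_1}].$$
With $n_1=n-\ell+1$ and $n_2=n$, Lemma 6 gives the second condition in (4). With $n_1=0$, $n_2=n$ and $\ell=\lfloor n/\log n\rfloor$, it gives $W(n)\le(c+o(1))\sqrt n/\log n$.

For the opposite inequality we account for all the growth of the maximum:
$$M_n^*\le M^*_{\rho_1}+\sum_{i:\,\rho_i\le n}\Big(H_i(n)+\mathbf 1_{\{\tau_i\le n\}}\big(M^*_{\rho_{i+1}}-M^*_{\tau_i}\big)\Big).$$
On the event $\{\tau_i\le n\}$ we have $Z_{\tau_i}\le b+H_i(n)+M_{\rho_i}-M_{\tau_i}$. By (T3) and (15), the conditional mean of the $i$th summand given $\mathcal F_{\rho_i}$ is therefore at most $V_i\big(\frac{1+\varepsilon}2+o(1)\big)\log n$. Also $\mathbb EM^*_{\rho_1}\le C$, by (T3) with $i=0$. Thus
$$\mathbb EM_n^*\le C+\Big(\frac{1+\varepsilon}2+o(1)\Big)W(n)\log n .$$
Since $\mathbb EM_n^*\sim\sqrt{2n/\pi}$ and $\varepsilon$ is arbitrary, $W(n)\ge(c-o(1))\sqrt n/\log n$. ∎

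*Proof of Theorem 4.* We place the event $\{G_n\le xn\}$ between the events of Proposition 7 for two systems of trials. Both constructions use the following consequence of Lemma 5(i), applied to $-M$. If $T$ is a finite stopping time and $T'=\min\{j\ge T:Z_j=0\}$, then $T'$ is finite and
$$\mathbb E[M^*_{T'}-M^*_T\mid\mathcal F_T]\le\varepsilon Z_T+C_\varepsilon. \tag{16}$$

*Upper bound.* Take $a=2D+1$, $b=2D$ and
$$\rho_{i+1}=\min\{j\ge\tau_i:Z_j\le2D\},$$
and define $\tau_i$ by (T1). Property (T3) follows from (16). Suppose that $k$ is a point of increase of $S_0,\dots,S_n$. By (A1),
$$M_j\ge M_k^*-2D\qquad\text{for }k\le j\le n .$$
Taking $j=k$ shows that $Z_k\le2D$, so $\rho_i\le k<\tau_i$ for some $i$. Since $M_k^*\ge M_{\rho_i}$, the same inequality shows that $\tau_i>n$. Now (7) follows from Proposition 7.

*Lower bound.* Use (A4) with $K=2D+1$, and let $\Delta_k=\max_{0\le j\le r}|M_{k+j}-M_k|$. Choose $b$ so large that $\mathbb P(\Delta_k>b/2\mid\mathcal F_k)\le c_K/2$ for all $k$, and put $E_k'=E_k\cap\{\Delta_k\le b/2\}$.

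Take $a=1$, and construct $\rho_{i+1}$ from $\tau_i$ by repeated attempts. The first attempt starts at the first time $k\ge\tau_i$ with $Z_k=0$. If $E_k'$ occurs, we set $\rho_{i+1}=k+r$. Otherwise the next attempt starts at the first zero of $Z$ at or after time $k+r$, and we continue in the same way.

Each attempt succeeds with conditional probability at least $c_K/2$. Hence $\rho_{i+1}$ is a finite stopping time, and the number of attempts has conditional mean at most $2/c_K$. For an attempt starting at $k$ we have $Z_{k+r}\le2\Delta_k$, which gives (T2). Together with (16), this inequality also shows that the growth of $M^*$ from time $k$ to the first zero of $Z$ at or after $k+r$ has conditional mean at most $C$. Summing over the attempts, and using (16) for the wait before the first attempt, we obtain (T3).

Suppose that $\rho_i\le n<\tau_i$. Let $k=\rho_i-r$, and let $j$ be the index supplied by $E_k$. Since $Z_k=0$, for $l\le k$ we have
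$$S_l\le M_k+D\le S_k+2D\le S_j .$$
For $\rho_i\le l\le n$ we have
$$S_l\ge M_{\rho_i}-1-D\ge S_{k+r}-1-2D\ge S_j .$$
So $j$ is a point of increase of the whole sequence $S_0,\dots,S_n$, and $G_n\le\rho_i$. Proposition 7 gives the lower bound in (3). ∎

**Corollary 8.** *Relation (3) holds for every random walk whose steps have mean zero and finite positive variance. More generally, it holds for every martingale $S=M$ which satisfies (A2) and (A3) and has $\mathbb E[d_{k+1}^2\mid\mathcal F_k]\ge c$ for some $c>0$ and all $k$.*

*Proof.* Choose $t>0$ with $\mathbb E[Y^2;Y>t]\le c/2$. Then $\mathbb E[|d_{k+1}|\mid\mathcal F_k]\ge c/(2t)$, and so $\mathbb E[d_{k+1}^+\mid\mathcal F_k]\ge2\delta$, where $\delta=c/(8t)$. The Cauchy–Schwarz inequality gives $\mathbb P(d_{k+1}\ge\delta\mid\mathcal F_k)\ge\delta^2/\mathbb EY^2$. Condition (A4) holds with $r=2\lceil K/\delta\rceil$ and $E_k=\{d_{k+1},\dots,d_{k+r}\ge\delta\}$. ∎

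**Remark 2.** Condition (A4) is not needed if we allow a bounded tolerance. Fix $t\ge2D+1$, and redefine $G_n$ as the first $k\le n$ with
$$\max_{j\le k}S_j\le t+\min_{k\le j\le n}S_j .$$
Then (3) holds under (A1)–(A3) alone. For the upper bound, replace $2D$ by $2D+t$ in the proof above. For the lower bound, take $a=1$ and $\rho_{i+1}=\min\{j\ge\tau_i:Z_j=0\}$.

## 4. A family of lacunary series

Let $\theta$ be uniformly distributed on $[0,2\pi)$. Let $n_j$ and $\varphi_j$ be real numbers such that $n_1\ge1$ and $n_{j+1}/n_j\ge q$ for some $q>1$. We consider
$$S_k=\sum_{j=1}^k\xi_j,\qquad\xi_j=\cos(n_j\theta+\varphi_j).$$

**Theorem 9.** *The upper bound (7) holds for every such series. Relation (3) holds in each of the following cases:*

(i) *for all large $j$, the ratio $n_{j+1}/n_j$ is an integer and $\varphi_j=0$;*

(ii) *$\liminf_{j\to\infty} n_{j+1}/n_j>3$, and the phases $\varphi_j$ are arbitrary.*

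*In particular, Peres' conjecture is true: the set of $\theta\in[0,2\pi]$ for which the sums $S_0(\theta),\dots,S_n(\theta)$ in (2) have a point of increase has Lebesgue measure $(4\pi+o(1))/\log n$.*

*Proof.* We verify the conditions of Theorem 4. Approximation of lacunary series by dyadic martingales is a classical technique; see [3] and [20].

Put $n_0=n_1$. Let $\mathcal F_k$ be generated by the dyadic partition of $[0,2\pi)$ into intervals of length $h_k$, where $1/2<n_kh_k\le1$. For $1\le j\le k$, the oscillation of $\xi_j$ on an atom of $\mathcal F_k$ is at most
$$n_jh_k\le q^{-(k-j)}. \tag{17}$$
On the other hand, for $\omega>0$ and any $\varphi$, integration over an atom gives
$$\big|\mathbb E[\cos(\omega\theta+\varphi)\mid\mathcal F_k]\big|\le\frac{2}{\omega h_k}\le\frac{4n_k}{\omega}. \tag{18}$$
In particular, $|\mathbb E[\xi_j\mid\mathcal F_k]|\le Cq^{-(j-k)}$ for $j>k$. It follows that
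$$M_k=\sum_{j\ge1}\big(\mathbb E[\xi_j\mid\mathcal F_k]-\mathbb E[\xi_j\mid\mathcal F_0]\big)$$
is a martingale with $M_0=0$, and that $|S_k-M_k|\le D$ for a constant $D$ depending only on $q$. Its increments are bounded by $2D+1$. This proves (A1) and (A2).

To prove (A3), write $\xi_i\xi_j$ as a sum of two cosines. For $i<j$ we have $n_j-n_i\ge(1-1/q)n_j$. So (18) gives, for $k<i\le j$,
$$\Big|\mathbb E[\xi_i\xi_j\mid\mathcal F_k]-\tfrac12\mathbf 1_{\{i=j\}}\Big|\le Cq^{-(j-k)} .$$
Summing over $i$ and $j$, we get $\mathbb E[(S_{k+m}-S_k)^2\mid\mathcal F_k]=m/2+O(1)$. By (A1),
$$\mathbb E[(M_{k+m}-M_k)^2\mid\mathcal F_k]=m/2+O(\sqrt m),$$
uniformly in $k$ and $\theta$. Thus (A3) holds, and (7) follows.

It remains to prove (A4) in cases (i) and (ii). We claim that there is $\delta>0$ such that, for every sufficiently large integer $s$ and every $L\ge1$,
$$\mathbb P(\xi_j\ge2\delta\text{ for }k+s<j\le k+s+L\mid\mathcal F_k)\ge c(L)>0\qquad\text{for all }k. \tag{19}$$
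Write $N=n_{k+s+1}$. If $q^s\ge6\pi$, then every atom of $\mathcal F_k$ has length at least $3\pi/N$.

In case (i), for large $s$ all the $L$ functions in (19) have period $2\pi/N$, and whole periods cover at least half of each atom. Divide the circle $\mathbb R/2\pi\mathbb Z$ into six equal arcs, and classify the points $\theta$ of one period by the arcs which contain the $L$ angles $n_j\theta$. Some class has relative measure at least $6^{-L}$. Translate this class, modulo the period, by minus one of its points. On the translated set each of the angles is within $\pi/3$ of $2\pi\mathbb Z$. So (19) holds with $\delta=1/4$ and $c(L)=6^{-L}/2$.

In case (ii), choose $q'>3$ such that $n_{j+1}/n_j\ge q'$ for all large $j$, and put $t=\pi/(q'-1)<\pi/2$. Call an interval $j$*-good* if it is a component of the set where $n_j\theta+\varphi_j$ is within $t$ of $2\pi\mathbb Z$. Such an interval has length $2t/n_j$. An interval $J$ with $n_j|J|\ge2\pi+2t$ contains at least
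$$\Big\lfloor\frac{n_j|J|-2t}{2\pi}\Big\rfloor\ge\frac{n_j|J|}{8\pi}$$
whole $j$-good intervals, which therefore cover a proportion at least $t/(4\pi)$ of $J$. This applies to an atom of $\mathcal F_k$, with $j=k+s+1$. For large $j$ it also applies to any $(j-1)$-good interval, because $2tq'=2\pi+2t$. By induction, (19) holds with $2\delta=\cos t$ and $c(L)=(t/4\pi)^L$.

Now fix $s$ so large that (19) holds and $q^{-s}\le\delta$. Given $K$, take an even $L$ with $L\delta/2\ge K+s$, and put $r=L+2s$. Let $E_k$ be the union of those atoms of $\mathcal F_{k+r}$ on which $\xi_j\ge\delta$ everywhere, for all $k+s<j\le k+s+L$. By (17), $E_k$ contains the event in (19). On $E_k$ the path $S_k,\dots,S_{k+r}$ consists of $s$ steps of modulus at most $1$, then $L$ steps of size at least $\delta$, and then $s$ more steps of modulus at most $1$. Its midpoint $k+s+L/2$ has the properties required in (A4). ∎

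## 5. Birkhoff sums

The sums (2) are Birkhoff sums of the doubling map, and this suggests a second extension. Let $(\Sigma,T)$ be a topologically mixing two-sided subshift of finite type, and let $\nu$ be the Gibbs measure of a Hölder continuous potential. Let $f:\Sigma\to\mathbb R$ be Hölder continuous with $\int f\,d\nu=0$. We put $S_0=0$ and, for $k\ge1$,
$$S_k=\sum_{j=1}^kf\circ T^j,\qquad S_{-k}=-\sum_{j=-k+1}^{0}f\circ T^j .$$

**Theorem 10.** *Assume that there is a point $\omega\in\Sigma$ such that*
$$S_{-k}(\omega)<0<S_k(\omega)\quad\text{for all }k\ge1,\qquad |S_k(\omega)|\to\infty\quad\text{as }|k|\to\infty. \tag{20}$$
*Then (3) holds with $\mathbb P=\nu$.*

*Proof.* Let $\mathcal F_k$ be generated by the coordinates with index at most $k$. We use three standard facts. They can be found, with the direction of time reversed, in Chapters 1 and 2 of [18] and in Section 2 of [13]. The third is Gordin's decomposition [11].

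(a) The measure $\nu$ has full support. Given $\mathcal F_k$, every admissible value of the next coordinate has conditional probability bounded below by a positive constant.

(b) If $u$ is Hölder continuous and $\mathcal F_0$-measurable, then $\mathbb E[u\circ T^j\mid\mathcal F_0]\to\int u\,d\nu$ uniformly as $j\to\infty$.

(c) We can write $f=g+h\circ T-h$, where $g$ and $h$ are Hölder continuous, $g$ is $\mathcal F_0$-measurable and $\mathbb E[g\mid\mathcal F_{-1}]=0$.

By (c), the martingale $M_k=\sum_{j=1}^kg\circ T^j$ satisfies (A1) and (A2). By (b) with $u=g^2$, it satisfies (A3) with $\sigma^2=\int g^2\,d\nu$. Here $\sigma>0$. Indeed, otherwise $g$ would vanish identically and the sums $S_k(\omega)$ would be bounded.

We turn to (A4). By Hölder continuity there are $C_0$ and $\alpha\in(0,1)$, independent of $N$, with the following property. If $y\in\Sigma$ agrees with $\omega$ in the coordinates $-N,\dots,N$, then
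$$|S_j(y)-S_j(\omega)|\le C_0\,\alpha^{N-|j|},\qquad|j|\le N .$$
By (20), $|S_j(\omega)|>C_0$ for all but finitely many $j$, and $S_j(\omega)\neq0$ for $j\ne0$. Hence, for large $N$, we have $S_{-j}(y)<0<S_j(y)$ for $1\le j\le N$.

Choose $s$ such that any two symbols can be joined by an admissible path of exactly $s$ steps. Given $K$, take $N$ so large that, in addition, $|S_{\pm N}(y)|\ge K+s\|f\|_\infty$ for all such $y$. Put $r=s+2N$ and $t=k+s+N$. Let $E_k$ be the set of points whose image under $T^t$ agrees with $\omega$ in the coordinates $-N,\dots,N$. Then $E_k\in\mathcal F_{k+r}$, and by (a) its conditional probability given $\mathcal F_k$ is bounded below uniformly in $k$. Since $S_{t+j}-S_t=S_j\circ T^t$, on $E_k$ the index $t$ has the properties required in (A4). Theorem 4 completes the proof. ∎

Condition (20) does not involve the measure $\nu$, and it holds whenever $f$ is positive along some periodic orbit. It can also hold when $f$ changes sign along the orbit. For example, the sums $\sum_{j\le k}\sin(2^j\theta)$ are Birkhoff sums on the full shift with two symbols. Along the orbit of $2\pi/7$ their terms repeat the values $0.78\ldots$, $0.97\ldots$, $-0.43\ldots$. If the origin of time is placed between the first two of these values, then (20) holds. So (3) is valid for these sums as well.

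**Remark 3.** Conditions (A4) and (20) cannot simply be dropped. Let $\Sigma$ consist of the sequences of zeros and ones with no two consecutive ones, and let $f(y)=y_0-\int y_0\,d\nu$. Conditions (A1)–(A3) hold as above; $\sigma>0$ because the sums along the fixed point are unbounded. No two consecutive steps are nonnegative, so only $0$ and $n$ can be points of increase. By (8) and (13), $\mathbb P(G_n\le n)$ then decays at least as fast as a negative power of $n$.

## 6. Conclusion

We have shown that a point of increase occurs with probability asymptotic to $2/\log n$ for symmetric random walks, for centred random walks with finite variance, and for broad classes of martingales, lacunary series and Birkhoff sums. This proves the conjecture of Peres and sharpens his estimate (1) to an asymptotic formula. The local structure of the process enters through the weights $V_i$, which cancel, and through condition (A4).

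One natural case remains unresolved. For a general Hadamard lacunary series outside cases (i) and (ii) of Theorem 9, we have the upper bound (7), and by Remark 2 we have the full relation (3) for points of increase with a bounded tolerance. We do not know whether (A4) holds for all such series.
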